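\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Rg}{\mathfrak R_g}
\newcommand{\Pical}{\mathcal Pic}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
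\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mdeg}{\operatorname{\underline{deg}}}
\newcommand{\zer}{\mathbf 0}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\sta}{\mathsf}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[N\'eron models via $\Pic^{\zer}$ for arbitrary reduction]{N\'eron models via $\Pic^{\zer}$, for arbitrary reduction and without base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the N\'eron model of the Jacobian of any smooth pointed curve, over any Dedekind scheme, is the functor $\Pic^{\zer}$ of line bundles of multidegree zero on a regular stacky model of the curve. No base change, quotient or removal of components is needed, and the reduction may be unstable or wild. All these N\'eron models are pulled back from a single smooth separated group $\Pic^{\zer}$ over a moduli stack defined over $\ZZ$. For curves without a point, and perfect residue fields, we determine exactly when the N\'eron model is a $\Pic^{\zer}$, with or without extracting a root of the uniformizer. For smoothings of stable curves, the universal group can be placed over a smooth and proper blow-up of $\Mbar_{g,n}$. This strengthens a theorem of Chiodo and corrects its global assertion.
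\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C_K$ be a smooth curve over the field of fractions $K$ of a discrete valuation ring $R$. Its Jacobian $J$ has a canonical smooth and separated extension to $R$, the N\'eron model $N$. Although $J$ classifies line bundles, $N$ is defined by a mapping property. Raynaud \cite{Ra} showed, under mild assumptions, that
\begin{equation}\label{eq:Raynaud}
N=\Pic^{\mathrm{tot}\,0}(X/R)/\overline E,
\end{equation}
where $X$ is a regular model and $\overline E$ is the closure of the unit section. This is a quotient of a non-separated functor by a subgroup which depends on the total space $X$. Two questions remain. Is $N$ itself a Picard functor? Can the N\'eron models of all curves be pulled back from one group over a moduli stack?

Caporaso \cite{Ca} answered the second question for regular smoothings of stable curves, with $\Pic^d$ in place of $J$ and $\gcd(d-g+1,2g-2)=1$. Melo \cite{Melo} treated regular families of reduced pointed curves. These constructions carry no group law. Holmes \cite{Ho} obtained a group over a modification of $\Mbar_{g,n}$ which is not quasi-compact. Holmes, Molcho, Orecchia and Poiret \cite{HMOP} described the N\'eron models of Jacobians of nodal curves over toroidal bases by logarithmic line bundles, and classified the separated group models.

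Chiodo \cite{Ch} addressed both questions by means of twisted curves and of the functor $\Pic^{\zer}$ of line bundles having degree zero on every component of every fibre. He works on the stack $\Mbar_g^{\,\ell}$ of stable curves with stabilisers $\mu_\ell$ at the nodes, where $\ell$ kills the critical groups of all stable graphs of genus $g$. There he selects a part $\Pical^{\zer,\ell}_g$ of $\Pic^{\zer}$, by discarding the components moved by certain automorphisms. Along a trait of $\Mbar_g$ transversal to the boundary, this part is the pullback of $N$ to $R[\pi^{1/\ell}]$. The ring $R$ is complete, with algebraically closed residue field of characteristic prime to $\ell$. A variant over the stack of all twisted curves treats the other traits of $\Mbar_g$, again after base change.

In this paper we remove the stable reduction hypothesis, the conditions on $R$, the base change and the selection of components. For this we let the stabilisers lie along whole components of the special fibre. By a \emph{stacky curve} we mean a proper, flat, tame Artin stack of relative dimension one.

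\begin{thmA}
Let $g\ge 2$. There is an algebraic stack $\Rg$, locally of finite type over $\ZZ$ and containing $\Mcal_g$ as a dense open substack, and a stacky curve $\sta Y\to\Rg$ extending the universal curve, such that $\Pic^{\zer}(\sta Y/\Rg)$ is a smooth separated group algebraic space of finite type over $\Rg$.

Furthermore, let $S$ be a Dedekind scheme with function field $K$ and let $C_K$ be a smooth curve of genus $g$, with arbitrary reduction. Assume that $C_K$ has a rational point, or that $S$ is a strictly henselian trait and $C_K$ has a divisor of degree one. Then $\Spec K\to\Mcal_g$ extends to a morphism $S\to\Rg$ such that $\sta X=\sta Y_S$ is regular and
\begin{equation}\label{eq:main}
N=\Pic^{\zer}(\sta X/S)=\Pic^{\zer}(\sta Y/\Rg)\times_{\Rg}S.
\end{equation}
\end{thmA}

All the curves considered in \cite{Ch} have a rational point, by Hensel's lemma. One would like to drop the assumption on points as well. This is impossible, and the next theorem identifies the obstruction exactly. If $\sta X$ maps to a root stack $\sta S$ of $S$, we write $\Pic^{\zer}_S(\sta X/\sta S)$ for the sheaf on $S$ of line bundles of multidegree zero on $\sta X$ modulo those coming from $\sta S$. This is an intrinsic form of extracting a root of the uniformizer and then descending.

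\begin{thmB}
Let $S$ be a Dedekind scheme whose closed points have perfect residue fields, and let $C_K$ be any smooth curve of positive genus.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item There is a stacky curve $\sta X/S$ with generic fibre $C_K$ and $N=\Pic^{\zer}(\sta X/S)$.
\item There is a proper algebraic stack $\sta Y/S$, not necessarily tame or flat, with generic fibre $C_K$, such that $J\subset\Pic(C_K/K)$ extends to a homomorphism $N\to\Pic(\sta Y/S)$.
\item Every closed fibre of the N\'eron model of $\Pic^1(C_K/K)$ has a geometrically connected component.
\end{enumerate}
\item Let $S$ be a trait. There exist a root stack $\sta S$ of $S$ along its closed point and a stacky curve $\sta X/S$ with generic fibre $C_K$, mapping to $\sta S$, with $N=\Pic^{\zer}_S(\sta X/\sta S)$, if and only if a regular model of $C_K$ is cohomologically flat. This holds whenever the residue characteristic is zero or does not divide $2g-2$.
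\end{enumerate}
\end{thmB}

Over a henselian trait with algebraically closed residue field, (c) says that $C_K$ has a divisor of degree one. In that setting Theorem A therefore covers every curve whose N\'eron model is the $\Pic^{\zer}$ of some proper model. Over the integers of a number field, (c) says that $\Pic^1(C_K/K)$ has a point over every non-archimedean completion. We do not claim a necessary condition for imperfect residue fields.

A stack with the property in Theorem A can be neither separated nor quasi-compact (Remark \ref{rem:nonsep}). If we only ask for transversal traits, as in the main theorem of \cite{Ch}, the base can be made smooth and proper. Let $\Bcal_{g,n}$ be obtained from $\Mbar_{g,n}$ by blowing up the boundary strata in order of increasing dimension. It is a smooth and proper Deligne--Mumford stack over $\ZZ$.

\begin{thmC}
Let $g\ge2$ and $n\ge0$. Over $\Bcal=\Bcal_{g,n}$ the universal Jacobian extends to a smooth separated group scheme of finite type
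$$\Ncal=\Pic^{\zer}_{\Bcal}(\sta C/\sta B),$$
where $\sta C$ is a twisted curve over a root stack $\sta B$ of $\Bcal$. For any discrete valuation ring $R$, any trait $\Spec R\to\Mbar_{g,n}$ transversal to the boundary lifts to $\Bcal$, and $\Ncal\times_{\Bcal}\Spec R$ is the N\'eron model of its generic fibre. If $n\ge1$, then $\Ncal=\Pic^{\zer}(\sta X/\Bcal)$ for a stacky curve $\sta X\to\Bcal$ extending the universal smooth curve.
\end{thmC}

\begin{rem}
The blow-up is needed. It is stated in \cite{Ch} that $\Pical_g^{\zer,\ell}$ is a locally closed subgroup scheme of $\Pic^{\zer}$ over $\Mbar_g^{\,\ell}$. We show in \S\ref{sect:comparison} that this constructible set is not locally closed. Chiodo's description of the N\'eron model along each trait is not affected.
\end{rem}

\begin{rem}
The bare existence of a group as in Theorem C can also be deduced from the saturated model of \cite{HMOP}. What Theorem C adds is its description by ordinary line bundles. Theorems A and B go beyond nodal curves, to which \cite{Ca,Ch,Ho,HMOP} are confined, and beyond the reduced curves of \cite{Melo}.
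\end{rem}

Let us compare \eqref{eq:main} with \eqref{eq:Raynaud}. A line bundle of total degree zero on $X$ acquires multidegree zero after adding a vertical divisor with rational coefficients. This classical fact underlies N\'eron's pairing. Such divisors have been interpreted in logarithmic flat cohomology by Gillibert \cite{Gi}, and Mehidi \cite{Me} maps the N\'eron model of a pointed curve to the corresponding logarithmic Picard functor. We make the correcting divisors integral on a root stack of $X$. They are unique only up to rational multiples of the fibre, so we choose the roots in such a way that the fibre remains indivisible. A stacky form of Ramanujam's connectedness lemma \cite{Ram} then shows that $\Pic^{\zer}$ is separated, and that it remains so under all small deformations.

\subsection*{Structure of the paper}
Section \ref{sect:setup} sets up the Picard functors. Section \ref{sect:neron} constructs the models. Section \ref{sect:obstruction} studies the obstruction and completes the proof of Theorem B. Section \ref{sect:universal} proves Theorems A and C.

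\section{Stacky curves and Picard functors}\label{sect:setup}

\subsection{Assumptions and notation}\label{sect:notation}
Unless stated otherwise, $R$ is an arbitrary discrete valuation ring, with uniformizer $\pi$, fraction field $K$ and residue field $k$ of characteristic $p\ge0$. Its strict henselization is $R^{\sh}$, with fraction field $K^{\sh}$. Dedekind schemes are connected. The curve $C_K$ is smooth, proper and geometrically connected. We write $N^0$ for the identity component of $N$, and $\Phi=N(R^{\sh})/N^0(R^{\sh})$. Identifications between models of $J$ always extend the identity of $J$.

We use the following results.
\begin{itemize}
\item A smooth $R$-group scheme $G$ of finite type is a N\'eron model if and only if $G(R^{\sh})\to G(K^{\sh})$ is bijective \cite[7.1/1]{BLR}. Over a Dedekind scheme it suffices to check this at each closed point \cite[1.2/4]{BLR}.
\item A separated group algebraic space of finite type over a Dedekind scheme is a scheme \cite[Thm.~4.B]{An}.
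\item The curve $C_K$ has a proper regular model $X$ whose fibres have normal crossings and regular components \cite[10.1.8]{Liu}. We fix one. It is cohomologically flat over $R$ exactly when $H^1(X,\Ocal_X)$ is torsion-free.
\item If $k$ is perfect, the kernel and the cokernel of the canonical map
\begin{equation}\label{eq:LLR}
H^1(X,\Ocal_X)\longrightarrow\Lie N
\end{equation}
have the same length \cite[Thm.~3.1]{LLR}. The kernel is the torsion submodule.
\end{itemize}

\subsection{Stacky curves and root stacks}
A stacky curve over $S$ is a proper, flat, finitely presented tame stack $\sta X\to S$, in the sense of \cite{AOV1}, with non-empty fibres of pure dimension one. Its coarse space $\epsilon\colon\sta X\to X$ is flat over $S$. The functor $\epsilon_*$ is exact on quasi-coherent sheaves and commutes with base change, and $\epsilon_*\Ocal=\Ocal$. A line bundle comes from $X$ if and only if the stabilisers act trivially on its fibres \cite[Thm.~10.3]{Al}. So a power of any line bundle descends, and this defines its rational degree on each component of a fibre.

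Given line bundles with sections $(L_i,s_i)$ on $X$, and integers $r_i\ge1$, the associated \emph{root stack} \cite{Cad} is locally
$$\Big[\Spec\Ocal_X[u_1,u_2,\dots]/(u_i^{r_i}-s_i)\Big/\prod\mu_{r_i}\Big].$$
It is tame in every characteristic and flat over its coarse space $X$. Its formation commutes with base change, and it equals $X$ where no $s_i$ vanishes.

\subsection{The relative Picard functors}
For an algebraic stack $\sta X\to S$, let $\Pic(\sta X/S)$ be the \'etale sheaf on $S$-schemes associated with $T\mapsto\Pic(\sta X_T)$. For a stacky curve, $\Pic^{\zer}(\sta X/S)$ is the subsheaf of line bundles of degree zero on each component of each geometric fibre. If $\sta X\to S$ factors through a root stack $\sta S$ of $S$, we define the \'etale sheaf
$$\Pic^{\zer}_S(\sta X/\sta S)=\operatorname{coker}\big(\Pic(\sta S/S)\to\Pic^{\zer}(\sta X/S)\big).$$

\begin{pro}\label{pro:pic}
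Let $\sta X$ be a stacky curve over a noetherian scheme $S$, with $h^0(\Ocal)=1$ on all fibres. Then $\Pic^{\zer}(\sta X/S)$ is a smooth quasi-separated group algebraic space of finite type. Its identity component is $\Pic^{\zer}(X/S)$.
\end{pro}
\begin{proof}
The family is cohomologically flat, so $\Pic(\sta X/S)$ is a quasi-separated algebraic space, locally of finite type \cite{Br1}. It is smooth because $H^2(\Ocal)$ vanishes on the fibres. The functor $\epsilon^*$ is fully faithful on line bundles, and triviality of the stabiliser actions is an open condition. Hence $\Pic(X/S)$ is an open subgroup of $\Pic(\sta X/S)$, with torsion quotient. The fibres of $\Pic^{\zer}(X/S)$ are the identity components \cite[9.2/13]{BLR}. So $\Pic^{\zer}(\sta X/S)$ is the torsion component $\Pic^\tau$, which is open and of finite type by \cite[Thm.~3.3.3]{Br2}.
\end{proof}

\begin{defn}
A stacky curve over a field is \emph{strongly connected} if, over every algebraically closed extension, each non-zero section of a line bundle of multidegree zero vanishes nowhere.
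\end{defn}

Geometrically reduced and connected stacky curves have this property. Indeed, on each component a section is either zero or nowhere zero.

\begin{pro}\label{pro:sep}
If the fibres of a stacky curve $\sta X$ over a noetherian scheme $S$ are strongly connected, then $\Pic^{\zer}(\sta X/S)$ is smooth, separated and of finite type.
\end{pro}
\begin{proof}
On a geometric fibre every non-zero global function is a unit, so $h^0(\Ocal)=1$ and Proposition \ref{pro:pic} applies. For the valuative criterion, let $S$ be a strictly henselian trait and let $L$ be a line bundle of multidegree zero which is trivial on the generic fibre. Then $H^0(\sta X,L)$ is free of rank one. A generator is not divisible by the uniformizer, so it is non-zero on the special fibre. It therefore vanishes nowhere on that fibre and, by properness, it trivialises $L$.
\end{proof}

\subsection{The combinatorics of the special fibre}\label{sect:comb}
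Write $F=\sum_{i\in I}m_iD_i$ for the special fibre of $X_{R^{\sh}}$. We identify $\QQ^I$ with the group of vertical $\QQ$-divisors, and set $m=(m_i)$ and $d=\gcd(m_i)$. Degrees are taken over the residue field of $R^{\sh}$. The intersection matrix $M=(D_i\cdot D_j)$ is negative semi-definite, with kernel $\QQ m$ \cite[9.1.23]{Liu}. A line bundle $L$ has a multidegree $\mdeg L\in\ZZ^I$, and $\deg L_K=m\cdot\mdeg L$. Put
$$\Lambda=\{x\in\QQ^I\mid Mx\in\ZZ^I\},\qquad
\Phi^1=\{\lambda\in\ZZ^I\mid \lambda\cdot m=1\}/M\ZZ^I.$$
If $\deg L_K=0$, there is $x\in\Lambda$, unique modulo $\QQ m$, such that
\begin{equation}\label{eq:correct}
\mdeg L+Mx=0.
\end{equation}
The group $\Lambda/(\ZZ^I+\QQ m)$ is the torsion subgroup of $\ZZ^I/M\ZZ^I$, so it is finite. We call its exponent $c$. Thus
\begin{equation}\label{eq:c}
\Lambda\subseteq\tfrac1c\ZZ^I+\QQ m.
\end{equation}
The Galois group of $k$ acts on $I$, $\Lambda$ and $\Phi^1$.

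\begin{lem}\label{lem:dual}
The map $\lambda\mapsto(x\mapsto\lambda\cdot x)$ is a Galois-equivariant bijection from $\Phi^1$ to the set of homomorphisms $\rho\colon\Lambda/\ZZ^I\to\QQ/\ZZ$ satisfying $\rho(tm)=t$ for all $t\in\QQ$.
\end{lem}
\begin{proof}
Since $M$ is symmetric, $\Lambda/\ZZ^I=\Hom(\ZZ^I/M\ZZ^I,\QQ/\ZZ)$. So the map is well defined and injective. Given $\rho$, we have $1/d=\rho(m/d)=0$ in $\QQ/\ZZ$, so $d=1$. Choose $\lambda_0\in\ZZ^I$ with $\lambda_0\cdot m=1$. Then $\rho-\lambda_0$ is a character of a finite subgroup of $\QQ^I/(\ZZ^I+\QQ m)$. Every such character is given by some $\lambda_1\in\ZZ^I$ orthogonal to $m$, and $\lambda_0+\lambda_1$ maps to $\rho$.
\end{proof}

\begin{lem}\label{lem:phi1}
If $k$ is perfect, $\Phi^1$ is the Galois set of geometric connected components of the special fibre of the N\'eron model of $\Pic^1(C_K/K)$.
\end{lem}
\begin{proof}
That set is $\Pic^1(C_K/K)(K^{\sh})/N^0(R^{\sh})$. Suppose it is non-empty. The completion of $K^{\sh}$ has trivial Brauer group, so the curve has a line bundle of degree one over it. Extending this bundle to the regular model gives $d=1$. Hence both sets are empty if $d>1$.

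Let $d=1$. Every element of $\ZZ^I$ is a multidegree \cite[9.1/10]{BLR}, so $C_{K^{\sh}}$ has a divisor of degree one. All $K^{\sh}$-points of its Picard scheme are therefore line bundles. They extend to $X_{R^{\sh}}$, uniquely up to vertical divisors. The multidegree gives the bijection, because $N^0=\Pic^{\zer}(X/R)$ \cite[9.5/4]{BLR}.
\end{proof}

\section{The N\'eron model of the Jacobian}\label{sect:neron}

We give three constructions. The first is a regular root stack and is the one used in Theorem A. The second is non-normal, and deals with the Galois action when there is no rational point. The third extracts a root of $\pi$.

\subsection{The N\'eron model via the regular rooted model}\label{sect:rooted}
Assume that $R$ is strictly henselian and that $C_K$ has a divisor of degree one. Extend it to a line bundle $A$ on $X$. Since $\sum m_i\deg(A|_{D_i})=1$, we can choose for each prime $q$ an index $i(q)$ such that
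$$q\nmid m_{i(q)}\deg(A|_{D_{i(q)}}).$$
Let $r_i$ be the largest divisor of $c$ which is prime to every $q$ with $i(q)=i$.

\begin{defn}
The \emph{regular rooted model} $\sta X$ is the root stack of $X$ of order $r_i$ along each $D_i$.
\end{defn}

The charts of $\sta X$ are regular because $F$ has normal crossings. We have $\epsilon^*D_i=r_i\sta D_i$ for reduced Cartier divisors $\sta D_i$, and $\sta D_i\cdot\sta D_j=D_i\cdot D_j/r_ir_j$. The special fibre is $\sta F=\sum n_i\sta D_i$, where $n_i=m_ir_i$.

\begin{lem}\label{lem:orders}
We have $q\nmid n_{i(q)}$ for all primes $q$, so that $\gcd(n_i)=1$. If $p>0$, then $D_{i(p)}$ is geometrically reduced. Moreover
$\Lambda\subseteq\bigoplus_i\frac1{r_i}\ZZ+\QQ m$.
\end{lem}
\begin{proof}
The first claim holds by construction. The geometric multiplicity of $D_i$ is a power of $p$ dividing the degree of every line bundle on $D_i$ \cite[9.1/4, 9.1/8]{BLR}. This gives the second claim. For the last one, by \eqref{eq:c} it suffices to treat $x\in\frac1c\ZZ^I$. By the Chinese remainder theorem there is $t\in\frac1c\ZZ$ such that $x_{i(q)}+tm_{i(q)}$ has denominator prime to $q$, for each $q\mid c$. Then $x_i+tm_i\in\frac1{r_i}\ZZ$ for all $i$.
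\end{proof}

The next proposition gives separatedness over $R$ and, later, over the whole of $\Rg$. Ramanujam's argument is recast in it as a stability property of the structure sheaf.

\begin{pro}\label{pro:open}
The special fibre $\sta F$ is strongly connected. More generally, let $W$ be a noetherian scheme and let $\sta Y\to W$ be a stacky curve which is a root stack of its coarse space $Y$. Suppose that its fibre over a point $w\colon\Spec k\to W$ is isomorphic to $\sta F$. Then the fibres of $\sta Y$ are strongly connected over a neighbourhood of the image $w_0$ of $w$.
\end{pro}
\begin{proof}
We may replace $W$ by any smooth $W$-scheme to which $w$ lifts. As $k$ is separably closed, we may thus assume that $W$ is affine and connected, and that $Y$ is projective over $W$.

\emph{Step 1: an Euler characteristic.} We use the covering trick of Bloch and Gieseker \cite{BG}. Let $(L_j,s_j)$ and $r'_j$ be the data defining $\sta Y$. Write each $L_j$ as a difference of two very ample bundles. Pulling back the $r'_j$th power maps of the corresponding projective spaces, we get a finite locally free cover $Y'\to Y$ on which each $L_j$ is an $r'_j$th power. The cyclic covers $u_j^{r'_j}=s_j$ of $Y'$ define a scheme $Z$, which is a $\prod\mu_{r'_j}$-torsor over $\sta Y\times_YY'$. Both $z\colon Z\to\sta Y$ and $Z\to Y$ are finite locally free, of the same constant degree $\nu$.

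For a coherent sheaf $G$ and a line bundle $H$ on a fibre of $\sta Y$ over a field, set
$$\wt\chi(G)=\tfrac1\nu\chi(z^*G),\qquad \deg_GH=\wt\chi(G\otimes H)-\wt\chi(G).$$
The function $\wt\chi$ is additive and constant in flat families. It is positive on non-zero sheaves with finite support. By Riemann--Roch, $\nu\deg_GH$ is the degree of $z^*H$ on the one-cycle of $z^*G$. In particular $\deg_GH=0$ if $G$ has finite support or if $H$ has multidegree zero.

On $\sta F$ we have $\deg_{\Ocal_{\sta D_i}}\epsilon^*H=\deg(H|_{D_i})/r_i$, because $\epsilon^*\Ocal_{D_i}$ is filtered by $r_i$ line bundles on $\sta D_i$. Let $B,B'$ be effective divisors on $\sta X$ with $B+B'\le\sta F$. The sequence $0\to\Ocal_B(-B')\to\Ocal_{B+B'}\to\Ocal_{B'}\to0$ then gives
$$\wt\chi(\Ocal_{B+B'})=\wt\chi(\Ocal_B)+\wt\chi(\Ocal_{B'})-B\cdot B'.$$
Hence $\wt\chi(\Ocal_B)+\frac12B^2$ is linear in $B$. It equals $\frac1h\deg_{\Ocal_B}\epsilon^*H_0$ for some line bundle $H_0$ on $F$ and some integer $h>0$. The Picard stack of $Y/W$ is smooth, so after replacing $W$ again we may assume that $H_0$ extends to $Y$. Put
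$$\theta(G)=\wt\chi(G)-\tfrac1h\deg_G\epsilon^*H_0.$$
This function is additive, constant in flat families, and unchanged by twisting with line bundles of multidegree zero. We have $\theta(\Ocal_B)=-\frac12B^2$ on $\sta F$, and so $\theta(\Ocal)=0$ on every fibre. Call a fibre over a field \emph{$\theta$-stable} if $\theta(\Ocal/\Ical)>0$ for every coherent ideal $\Ical\ne0,\Ocal$.

\emph{Step 2: $\sta F$ is $\theta$-stable over $k$.} Since $\sta X$ is regular of dimension two, $\Ocal_{\sta F}/\Ical$ is an extension of some $\Ocal_B$, with $0\le B\le\sta F$, by a sheaf $G$ with finite support. Thus $\theta(\Ocal/\Ical)=-\frac12B^2+\wt\chi(G)\ge0$. Equality forces $G=0$ and $B\in\QQ\sta F$. As $\gcd(n_i)=1$, this means that $B=0$ or $B=\sta F$.

\emph{Step 3: finite extensions.} A non-trivial finite extension $k'/k$ is purely inseparable, of degree $p^a$. Let $Q=\Ocal/\Ical$ on $\sta F_{k'}$ satisfy $\theta(Q)\le0$. Regarded as a sheaf on $\sta F$, it is a quotient of $\Ocal^{\oplus p^a}$ and still has $\theta\le0$. It is therefore filtered by $p^a$ quotients of $\Ocal$, each of which must be $0$ or $\Ocal$ by Step 2. So $Q$ is locally free on $\sta F$, of rank $e\le p^a$.

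Take $i=i(p)$. In a chart, the length of $Q$ over $\Ocal_{\sta F}$ at the generic point of $\sta D_i$ is $en_i$. Its simple subquotients over $\Ocal_{\sta F}\otimes k'$ are copies of the field $k(D_i)\otimes_kk'$, so this length is divisible by $p^a$. Since $p\nmid n_i$, we get $e=0$ or $e=p^a$. Hence $\Ical=\Ocal$ or $\Ical=0$, and $\sta F_{k'}$ is $\theta$-stable.

\emph{Step 4: generization.} Over a trait mapping to $W$, if the special fibre is $\theta$-stable then so is the generic fibre. Indeed, the flat limit of a quotient $\Ocal/\Ical$ with $\Ical\neq0,\Ocal$ is a quotient of the same kind, by properness, and it has the same $\theta$. By induction on the transcendence degree, $\sta F$ is $\theta$-stable over all finitely generated extensions of $k$, hence over all extensions. As $\theta$-stability descends to subfields, it holds at all field-valued points above $w_0$. Using traits once more, it holds at all field-valued points above generizations of $w_0$.

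\emph{Step 5: conclusion.} On a $\theta$-stable fibre, let $s$ be a non-zero section of a line bundle $H$ of multidegree zero. The image $\Ical\neq0$ of $s\colon H^{-1}\to\Ocal$ is isomorphic to $H^{-1}\otimes\Ocal/\Ical'$ for some ideal $\Ical'$. Then $\theta(\Ocal/\Ical)=-\theta(\Ocal/\Ical')\le0$, so $\Ical=\Ocal$. Thus the fibres over $w_0$ and its generizations are strongly connected.

Shrink $W$ so that $h^0(\Ocal)=1$ on all fibres. A fibre now fails to be strongly connected exactly when it carries a non-trivial line bundle of multidegree zero with a non-zero section. Such bundles form a constructible subset of $\Pic^{\zer}(\sta Y/W)$, which is of finite type by Proposition \ref{pro:pic}. The image of this subset in $W$ is constructible and contains no generization of $w_0$. So it misses a neighbourhood of $w_0$.
\end{proof}

Now let $S$ be any Dedekind scheme and let $C_K$ have a rational point. The point extends to a section of $X$, which meets each fibre at a smooth point. In each singular fibre, leave the component met by the section unchanged, and take the root of order $c$ along all the other components, where $c$ is the exponent attached to that fibre. We call this stack the regular rooted model as well.

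Over a strict henselization, each component of a fibre becomes a disjoint union of components, since it is regular. The component met by the section stays irreducible. So we recover the previous construction, with $A$ given by the section.

\begin{thm}\label{thm:local}
Assume that $C_K$ has a rational point, or that $S$ is a strictly henselian trait and $C_K$ has a divisor of degree one. Then the regular rooted model satisfies $N=\Pic^{\zer}(\sta X/S)$.
\end{thm}
\begin{proof}
By Propositions \ref{pro:sep} and \ref{pro:open}, $\Pic^{\zer}(\sta X/S)$ is smooth, separated and of finite type. Hence it is a scheme. It remains to show that, for $R$ strictly henselian, every point of $J(K)$ extends.

As $C_K$ has a divisor of degree one, the point is represented by a line bundle. Extend it to $L$ on $X$. By Lemma \ref{lem:orders} we can solve \eqref{eq:correct} with $r_ix_i\in\ZZ$ for all $i$. Then $\epsilon^*L\otimes\Ocal(\sum r_ix_i\sta D_i)$ is an extension of multidegree zero.
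\end{proof}

\begin{exa}
Take an elliptic curve of type $\mathrm I_0^*$, with $F=2D+D_0+D_1+D_2+D_3$ and with origin $P_0$ on $D_0$. Here $c=2$, and $\sta X$ has stabiliser $\mu_2$ at the generic points of $D,D_1,D_2,D_3$. If $P_1$ is a section meeting $D_1$, then
$$P_1-P_0+D+D_1+\tfrac12(D_2+D_3)$$
is a Cartier divisor of multidegree zero on $\sta X$. Nothing changes when $p=2$.
\end{exa}

\subsection{The N\'eron model via a non-normal model}

\begin{pro}\label{pro:nonnormal}
Let $S$ be a Dedekind scheme. Suppose that at each closed point the residue field is perfect and $\Phi^1$ has a Galois-fixed element. Then there is a stacky curve $\sta X/S$ with generic fibre $C_K$ and $N=\Pic^{\zer}(\sta X/S)$.
\end{pro}
\begin{proof}
We first work over the strict henselization $R$ at a closed point $s$. Let $\rho$ correspond to the fixed element under Lemma \ref{lem:dual}, and let $\Lambda'\subset\Lambda$ be its kernel. Then $\Lambda'$ is Galois-stable, contains $\ZZ^I$ with finite index, and satisfies
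\begin{equation}\label{eq:lambdaprime}
\Lambda'+\QQ m=\Lambda,\qquad\Lambda'\cap\QQ m=\ZZ m.
\end{equation}
For $x\in\Lambda'$ define an invertible fractional ideal on $X$ by
$$\Acal_x=\Ocal_X(x)\ \text{ if }x\in\ZZ^I,\qquad \Acal_x=\pi\,\Ocal_X(\lfloor x\rfloor)\ \text{ otherwise.}$$
If $x\in\ZZ^I$, then $\Acal_x\Acal_y=\Acal_{x+y}$. If $x,y\notin\ZZ^I$, then $\Acal_x\Acal_y\subseteq\pi\Acal_{x+y}$. So $\Acal=\bigoplus\Acal_x$ is a $\Lambda'$-graded algebra. Let $\TT$ be the torus with character group $\Lambda'$, and put
$$\sta X=[\Spec_X\Acal/\TT],\qquad \sta G=\Big[\Spec_X\bigoplus_{x\in\ZZ^I}\Acal_x\Big/\TT\Big].$$
The stack $\sta G$ is a gerbe over $X$, banded by the Cartier dual of $\Lambda'/\ZZ^I$. The morphism $\sta X\to\sta G$ is finite locally free. Hence $\sta X$ is a stacky curve, and its coarse space is $X$ because $\Acal_0=\Ocal_X$. Over $K$ we have $\Acal=\Ocal[\Lambda']$, so $\sta X_K=C_K$. Modulo $\pi$, the summands with $x\notin\ZZ^I$ form an ideal of square zero. So $\sta X_k$ is a thickening of $\sta G_k$.

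Shifting the grading by $x\in\Lambda'$ defines a line bundle $\Ocal\langle x\rangle$ on $\sta X$, trivial on $C_K$. It equals $\epsilon^*\Ocal_X(x)$ when $x\in\ZZ^I$, so its multidegree is $Mx$ in general. A line bundle on the connected gerbe $\sta G_k$ has a single weight in $\Lambda'/\ZZ^I$. It follows that every line bundle on $\sta X$ has the form $\epsilon^*L\otimes\Ocal\langle x\rangle$.

Since $d=1$, the curve has a divisor of degree one. Theorem \ref{thm:local} and Proposition \ref{pro:open} show that $h^0(\Ocal_F)=1$ and that $\Pic^{\zer}(X/R)=N^0$. Thus $G=\Pic^{\zer}(\sta X/R)$ is smooth of finite type. It is covered by translates of $N^0$, so it is a scheme. By \eqref{eq:correct} and \eqref{eq:lambdaprime}, the map $G(R)\to J(K)$ is surjective. An element of its kernel is of the form $\Ocal\langle x\rangle$ with $Mx=0$. Then $x\in\ZZ m$ and the bundle is trivial. Hence $G$ is the N\'eron model.

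Because $\Lambda'$ is Galois-stable, $\TT$ and $\Acal$ descend to the henselization at $s$. They spread out to an \'etale neighbourhood having a single point above $s$, with the same residue field. Away from that point the quotient stack is canonically $X$. By \'etale descent it glues to the restriction of $X$ to $S\setminus\{s\}$. We do this at the finitely many singular fibres. The resulting $\Pic^{\zer}$ is smooth of finite type and is the N\'eron model over each strict henselization. So it is separated and equals $N$.
\end{proof}

\subsection{The N\'eron model via a root of the uniformizer}

\begin{pro}\label{pro:rootpi}
Let $S=\Spec R$ with $k$ perfect, and let $X$ be cohomologically flat. Let $\sta X$ be the root stack of order $c$ along all components of the special fibre, and let $\sta S$ be the root stack of $S$ of order $cd$ along its closed point. Then $\sta X$ maps to $\sta S$, and $N=\Pic^{\zer}_S(\sta X/\sta S)$.
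\end{pro}
\begin{proof}
The special fibre of $\sta X$ is $cd$ times the Cartier divisor $\sta F_0=\sum(m_i/d)\sta D_i$. This gives the map to $\sta S$. By Proposition \ref{pro:pic}, $G=\Pic^{\zer}(\sta X/S)$ is smooth, so there is a canonical homomorphism $u\colon G\to N$. On Lie algebras it induces \eqref{eq:LLR}, which is injective and therefore bijective. So $u$ is \'etale.

To find its image and kernel on the geometric special fibre, we may assume that $R$ is complete and $k$ is algebraically closed. Then the Brauer group of $K$ vanishes. So \eqref{eq:correct} and \eqref{eq:c} show that $G(R)\to J(K)$ is surjective. Its kernel consists of the vertical divisors of multidegree zero, which are the multiples of $\sta F_0$. Thus $u$ is surjective, and its \'etale kernel is covered by the sections $\Ocal(a\sta F_0)$, $a\in\ZZ$. These sections also cover the image of $\Pic(\sta S/S)$, since any line bundle on $\sta S_T$ is, locally on $T$, a power of the tautological one.
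\end{proof}

\section{The components of the special fibre of $\Pic^1$}\label{sect:obstruction}

We now prove the converses of Propositions \ref{pro:nonnormal} and \ref{pro:rootpi}. A model over which the line bundles of degree zero extend coherently prescribes, modulo $\ZZ m$, a solution of \eqref{eq:correct}. We show that this prescription is a Galois-invariant character $\rho$ as in Lemma \ref{lem:dual}.

\subsection{The obstruction over $R$}

\begin{pro}\label{pro:necessary}
Let $k$ be perfect and let $\sta Y$ be a proper algebraic stack over $R$ with generic fibre $C_K$. If $J\subset\Pic(C_K/K)$ extends to a homomorphism $\phi\colon N\to\Pic(\sta Y/R)$, then $\Phi^1$ has a Galois-fixed element.
\end{pro}
\begin{proof}
We base change to $R^{\sh}$ and attach to $(X,\sta Y,\phi)$ a character $\rho$ depending on no choice. It is then Galois-invariant, and Lemma \ref{lem:dual} concludes. So assume that $R$ is strictly henselian. Let $v$ be the valuation of an algebraic closure of $K$ with $v(\pi)=1$.

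By Chow's lemma for stacks \cite{Ol}, there is an $R$-morphism $y\colon\Spec R'\to\sta Y$, where $R'$ is the normalisation of $R$ in a finite extension of $K$. Its generic point also extends to $y_X\colon\Spec R'\to X$. For $x\in\QQ^I$ put $v_y(x)=\sum x_iv(f_i)$, where $f_i\in R'$ is an equation of $y_X^*D_i$. Then $v_y(m)=1$.

Let $\Pi$ be the group of pairs $(L,x)\in\Pic(X)\times\QQ^I$ satisfying \eqref{eq:correct}. As all multidegrees occur, the projection $\Pi\to\Lambda$ is onto. Its kernel consists of the line bundles of multidegree zero. Given $(L,x)\in\Pi$, let $L^\phi$ be a line bundle on $\sta Y$ representing the image of $L_K\in N(R)$. Choose an isomorphism $\alpha\colon L_K\to L^\phi_K$; it is unique up to $K^\times$. Let $v_y(\alpha)\in\QQ$ be the valuation of the scalar which expresses $\alpha$ in bases of $y_X^*L$ and $y^*L^\phi$. We get a homomorphism
$$\rho_y\colon\Pi\to\QQ/\ZZ,\qquad \rho_y(L,x)=v_y(x)-v_y(\alpha).$$
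With the obvious choice of $\alpha$, the rational number $v_y(x)-v_y(\alpha)$ equals $t$ for the pair $(\Ocal,tm)$. It equals $0$ for the pair $(\Ocal(-x),x)$ when $x\in\ZZ^I$.

\emph{Claim. If $L$ has multidegree zero, then $v_y(\alpha)$ is an integer independent of $y$.}

Fix two choices $y,y'$, and let $\iota(L)$ be the class of $(v_y(\alpha),v_{y'}(\alpha))$ in $\QQ^2/\ZZ(1,1)$. Since $\iota(\Ocal)=0$, we must show that $\iota$ is constant. Let $\mathcal P$ be the \emph{stack} of line bundles of multidegree zero on $X$. Even if $X$ is not cohomologically flat, $\mathcal P$ is algebraic and smooth over $R$. Its special fibre is connected by \cite[9.2/13]{BLR}, hence irreducible.

Lift $L\in\mathcal P(R)$ to a point $t\in T(R)$ of a smooth chart $T\to\mathcal P$, and let $\mathcal L$ be the bundle on $X_T$. The morphism $T_K\to J$ extends to $T\to N$. After passing to an \'etale neighbourhood of $t$, its composite with $\phi$ is represented by a line bundle $\mathcal L^\phi$ on $\sta Y_T$. On $C_K\times T_K$ the bundles $\mathcal L$ and $\mathcal L^\phi$ differ by a line bundle from $T_K$. That bundle extends to the regular scheme $T$. Shrinking $T$ around $t$, we therefore get an isomorphism $\alpha\colon\mathcal L_K\to\mathcal L^\phi_K$. We may also assume that $T_k$ is connected.

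Pulling back along $y$ and $y_X$, the isomorphism $\alpha$ becomes a rational section of a line bundle on the smooth $R'$-scheme $T_{R'}$. Its divisor is a multiple of the special fibre, since this fibre is integral. So $v_y(\alpha)$ takes the same value at all points of $T(R)$. The same holds for $y'$, and $\iota$ is constant on $T(R)$. If $T,T'$ are two such charts, then $T\times_{\mathcal P}T'$ is smooth over $R$, and its special fibre is non-empty because $\mathcal P_k$ is irreducible. It therefore has an $R$-point, and the two constants agree. This proves the claim.

By the claim, $\rho_y$ factors through $\Lambda/\ZZ^I$, and $\rho_y(tm)=t$. Using the same $\alpha$ for $y$ and $y'$, the difference $\rho_y-\rho_{y'}$ lifts to a homomorphism $\Pi\to\QQ$. By the claim and the two values computed above, this lift factors through the finite group $\Lambda/(\ZZ^I+\QQ m)$. So it vanishes, and $\rho_y$ does not depend on $y$.
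\end{proof}

\subsection{The obstruction after extracting a root}

\begin{pro}\label{pro:necessary2}
Let $S=\Spec R$ with $k$ perfect. If $N=\Pic^{\zer}_S(\sta X/\sta S)$ for some $\sta X\to\sta S$ as in Theorem B(2), then $X$ is cohomologically flat.
\end{pro}
\begin{proof}
We may assume that $R$ is strictly henselian. The map $\Pic^{\zer}(\sta X/S)\to N$ is a surjection of \'etale sheaves. So there are an \'etale neighbourhood $T$ of the unit section of $N$ and a line bundle on $C_K\times T_K$ inducing $T_K\to J$. Extend this bundle to the regular scheme $X_T$. Its first-order variation along the unit section is a map $\Lie N\to H^1(X,\Ocal_X)$. This map is a right inverse of \eqref{eq:LLR}, because it is so over $K$ and $\Lie N$ is torsion-free. Hence \eqref{eq:LLR} is surjective. It is then injective, and $H^1(X,\Ocal_X)$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem B]
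In (1), clearly (a) implies (b). By Lemma \ref{lem:phi1}, condition (c) says that each $\Phi^1$ has a Galois-fixed element. So (b) implies (c) by Proposition \ref{pro:necessary}, and (c) implies (a) by Proposition \ref{pro:nonnormal}. The equivalence in (2) is given by Propositions \ref{pro:rootpi} and \ref{pro:necessary2}. Finally, $d$ divides $2g-2$, because the canonical bundle extends to $X$; and $X$ is cohomologically flat when $p=0$ or $p\nmid d$ \cite[Thm.~7.2.1]{Ra}.
\end{proof}

For finite $k$, a geometrically connected component as in (c) is a torsor under $N^0_k$. It has a rational point by Lang's theorem, and this point lifts to the completion of $R$. This gives the reformulation for number fields stated in the introduction.

\begin{exa}\label{exa:cycle}
The obstruction already occurs for transversal traits. Let $g\ge3$. Form a cycle of $g-1$ copies of a two-pointed elliptic curve over $\mathbb F_p$, and twist it so that Frobenius rotates the components. This stable curve has a smoothing over $\ZZ_p$ with regular total space. The map $\lambda\mapsto\sum i\lambda_i$ identifies $\Phi^1$ with $\ZZ/(g-1)$, and Frobenius acts by adding $1$. So no proper model over $\ZZ_p$ has $N$ as its $\Pic^{\zer}$. In particular the last assertion of Theorem C fails for $n=0$ and $g\ge3$.
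\end{exa}

\section{Universal groups}\label{sect:universal}

\subsection{The stack of rooted curves}
Fix a sequence $(r_j)_{j\ge1}$ in which every positive integer occurs infinitely often. Consider the stack whose objects over a scheme $T$ consist of the following data:
\begin{itemize}
\item a proper, flat, finitely presented algebraic space $Y\to T$, whose fibres are Cohen--Macaulay of pure dimension one with $\chi(\Ocal)=1-g$;
\item line bundles with sections $(L_j,s_j)_{j\ge1}$ on $Y$ such that, locally on $T$, all but finitely many $s_j$ vanish nowhere.
\end{itemize}
A pair whose section vanishes nowhere is uniquely isomorphic to $(\Ocal,1)$. So this stack is an increasing union of open substacks, each involving finitely many pairs. The stack of all proper curves, its Picard stack, and the spaces of sections of line bundles are algebraic and locally of finite presentation \cite[Chapters \emph{Quot and Hilbert Spaces} and \emph{Moduli of Curves}]{St}. Hence our stack is algebraic and locally of finite type over $\ZZ$. It contains $\Mcal_g$ as the open locus where $Y$ is smooth with geometrically connected fibres and no $s_j$ vanishes.

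Let $\sta Y$ be the root stack of the universal curve, of order $r_j$ along $(L_j,s_j)$.

\begin{defn}
The stack $\Rg$ of \emph{rooted curves} is the closure of $\Mcal_g$ in the largest open substack over which the fibres of $\sta Y$ are strongly connected.
\end{defn}

\begin{proof}[Proof of Theorem A]
Proposition \ref{pro:sep}, applied on smooth charts, shows that $\Pic^{\zer}(\sta Y/\Rg)$ is smooth, separated and of finite type. Given $C_K$, the regular rooted model is the root stack of $X$ along finitely many vertical divisors. It therefore defines a morphism from $S$ to the stack above, extending $\Spec K\to\Mcal_g$. By Proposition \ref{pro:open}, this morphism lands in the largest open substack with strongly connected fibres. As $S$ is integral, it factors through $\Rg$. Since $\Pic^{\zer}$ commutes with base change, \eqref{eq:main} follows from Theorem \ref{thm:local}.
\end{proof}

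\begin{rem}\label{rem:nonsep}
A group of finite type over a quasi-compact base has boundedly many components in its fibres, whereas $|\Phi|$ is unbounded; this is observed in \cite{Ch}. Over a separated base, the morphism attached to a ramified extension of $R$ would be the base change of the one attached to $R$, whereas $\Phi$ can grow under ramified extension. So no base with the property in Theorem A is quasi-compact or separated.
\end{rem}

\subsection{Twisted curves over a root stack}\label{sect:twisted}
Let $S$ be a regular noetherian scheme and let $\Delta=\Delta_1+\dots+\Delta_b$ be a normal crossings divisor, with each $\Delta_j$ regular. Let $C\to S$ be a stable $n$-pointed curve, smooth outside $\Delta$. Fix $\ell\ge1$ and let $\sta S$ be the root stack of order $\ell$ along each $\Delta_j$.

\'Etale locally, a node of $C$ has equation $xy=\prod t_j^{a_j}$, where $t_j$ defines $\Delta_j$. On $\sta S$ the divisor $\sum a_j\Delta_j$ has a canonical $\ell$th root. By \cite[Appendix A]{AOV2}, these roots determine a twisted curve $\sta C\to\sta S$ in any characteristic. It equals $C\times_S\sta S$ away from the nodes. At a node it has the form
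$$\Big[\Big\{uv=\prod\wt t_j^{\,a_j}\Big\}\Big/\mu_\ell\Big],\qquad x=u^\ell,\quad y=v^\ell,\quad t_j=\wt t_j^{\,\ell}.$$
In other words, we have a morphism $\sta S\to\Mbar_{g,n}^{\,\ell}$. The composite $\sta C\to S$ is a stacky curve with coarse space $C$. Put $\Ncal=\Pic^{\zer}_S(\sta C/\sta S)$.

\begin{pro}\label{pro:weil}
The sheaf $\Ncal$ is a smooth separated $S$-group scheme of finite type, with identity component $\Pic^{\zer}(C/S)$. It is the Weil restriction of $P=\Pic^{\zer}(\sta C/\sta S)$ along $\sta S\to S$.
\end{pro}
\begin{proof}
\'Etale locally on $S$, the curve $C$ has a section through its smooth locus. It lifts to $\sigma\colon\sta S\to\sta C$. Then $\sigma^*$ is a retraction of $\Pic(\sta S/S)\to\Pic^{\zer}(\sta C/S)$, so $\Ncal\cong\ker\sigma^*$. This kernel is the open subgroup where the stabilisers act trivially along $\sigma$. By Proposition \ref{pro:pic}, $\Ncal$ is a smooth quasi-separated algebraic space of finite type, with the stated identity component. Both $\Ncal(T)$ and the sections of $P$ over $\sta S_T$ classify line bundles of multidegree zero on $\sta C_T$ rigidified along $\sigma$. So $\Ncal$ is the Weil restriction of $P$.

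The geometric fibres of $\sta C\to\sta S$ are reduced and connected, so $P$ is separated by Proposition \ref{pro:sep}. If $T$ is a trait over $S$, then $\sta S_T$ is flat over $T$. Hence a section of $P$ over $\sta S_T$ is determined by its generic fibre, and $\Ncal$ is separated. Finally, multiplication by $\ell^2$ maps $\Ncal$ to $\Pic^{\zer}(C/S)$, which is a semi-abelian scheme \cite[9.4/1]{BLR}. This morphism is quasi-finite and separated, so $\Ncal$ is a scheme.
\end{proof}

The next statement extends Chiodo's description along a trait. It holds in all characteristics, and the stabilisers of $\sta C/\sta S$ have order $\ell$ whatever the thicknesses of the nodes.

\begin{pro}\label{pro:trait}
Let $S=\Spec R$ and let $\Delta$ be the closed point. Then $\Ncal$ is the open subgroup of $N$ with component group $\Phi[\ell]$. In particular, $\Ncal=N$ if and only if $\ell\Phi=0$.
\end{pro}
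\begin{proof}
The identity component of $\Ncal$ is semi-abelian, so $\Ncal\to N$ is an open immersion \cite[7.4/3]{BLR}. We may assume that $R$ is strictly henselian. We must show that a line bundle $L_K$ has an extension of multidegree zero to $\sta C$ if and only if $L_K^{\ell}$ has one to $C$.

Let $C^\circ$ and $\sta C^\circ$ be the complements of the nodes; both are regular. Let $C_i$ and $\sta C_i$ be the reduced components of their special fibres, so that $\epsilon^*C_i=\ell\sta C_i$. Fix an extension $L$ of $L_K$ to $C^\circ$. The extensions of $L_K$ to $\sta C^\circ$, and those of $L_K^\ell$ to $C^\circ$, are respectively the bundles
$$\sta H_e=\epsilon^*L\otimes\Ocal\Big(\sum e_i\sta C_i\Big),\qquad H_e=L^{\ell}\otimes\Ocal\Big(\sum e_iC_i\Big),\qquad e_i\in\ZZ.$$
They satisfy $\sta H_e^{\ell}=\epsilon^*H_e$.

Consider a node $xy=\pi^a$ joining $C_i$ and $C_j$. The Picard group of its punctured strict henselization is $\ZZ/a$, and the two branches have classes $1$ and $-1$. The same is true for the flat chart $uv=\wt\pi^a$ of $\sta C$, where $\wt\pi^\ell=\pi$. The pullback between these two groups is multiplication by $\ell$. If $L$ has class $\gamma$, then $\sta H_e$ and $H_e$ both have class $\ell\gamma+e_i-e_j$. So $\sta H_e$ extends to a line bundle on $\sta C$ if and only if $H_e$ extends to one on $C$. By normality the extensions are unique and still satisfy $\sta H_e^\ell=\epsilon^*H_e$. Hence one has multidegree zero exactly when the other does.
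\end{proof}

When there is a marking, we can dispense with the quotient by $\Pic(\sta S/S)$. As in \S\ref{sect:rooted}, we arrange for the marking to lie on a component with trivial generic stabiliser.

\begin{pro}\label{pro:marked}
If $n\ge1$, there is a stacky curve $\sta X\to S$, equal to $C$ outside $\Delta$, with $\Ncal=\Pic^{\zer}(\sta X/S)$. Its construction commutes with \'etale base change.
\end{pro}
\begin{proof}
Let $\sigma$ be the first marking. Put $C^{(0)}=C$, and let $C^{(j)}$ be the blow-up of $C^{(j-1)}$ along $\sigma(\Delta_j)$. It is a nodal curve over $S$, and $\sigma$ lifts to its smooth locus. Subtracting the exceptional divisor from the pullback of $\Delta_j$ gives an effective Cartier divisor on $C^{(j)}$. Let $Y_j$ be its pullback to $C'=C^{(b)}$, and let $\sta X'$ be the root stack of $C'$ of order $\ell$ along each $Y_j$.

Let $U=C\setminus\sigma(\Delta)$ and let $V\subseteq C$ be the smooth locus. Over $U\cap V$, both $\sta X'$ and $\sta C$ are the base change of $\sta S\to S$. Gluing $\sta X'_V$ to $\sta C_U$, we get a stacky curve $\sta X$ with coarse space $C'$.

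A line bundle on $\sta C_T$ belonging to $\ker\sigma^*\cong\Ncal$ descends to $C_T$ near $\sigma$. We pull it back from there to $\sta X_T$, and leave it unchanged over $U_T$. This defines a homomorphism $\Ncal\to\Pic^{\zer}(\sta X/S)$. On identity components it is the isomorphism $\Pic^{\zer}(C/S)\to\Pic^{\zer}(C'/S)$, so it is \'etale. It remains to see that it is bijective on geometric points.

Take a geometric point of $S$. Omit the divisors $\Delta_j$ not containing it and number the others $1,\dots,h$, in order. The fibre of $C'$ is that of $C$ with a chain of rational curves $E=E_1\cup\dots\cup E_h$ attached at $\sigma$. The divisor $Y_j$ has degree $1$ on $E_j$, degree $-1$ on $E_{j-1}$ if $j>1$, and degree $0$ on the other $E_i$. The set $Y_j\cap E$ is connected, so a line bundle on the fibre of $\sta X$ has a single weight $w_j\in\ZZ/\ell$ along it. Its degree on $E_j$ is congruent to $(w_j-w_{j+1})/\ell$ modulo $\ZZ$, where $w_{h+1}=0$.

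If the multidegree is zero, all the $w_j$ vanish. The bundle then descends to $C'$ near $E$. Having degree zero on the rational chain $E$, it descends further to $C$ near $\sigma$. This inverts the construction above.
\end{proof}

\subsection{A group scheme over a smooth compactification}
Recall that a trait $\Spec R\to\Mbar_{g,n}$ with generic point in $\Mcal_{g,n}$ is \emph{transversal} if the total space of its curve is regular. Its component group is then the critical group of the dual graph \cite[9.6/1]{BLR}.

\begin{proof}[Proof of Theorem C]
Near a curve with $h$ nodes, the boundary of $\Mbar_{g,n}$ is \'etale locally $z_1\cdots z_h=0$. Over such a chart, $\Bcal$ is the pullback of the toric modification of $\mathbb A^h$ given by barycentric subdivision. Its boundary divisors correspond to the non-empty subsets of $\{1,\dots,h\}$, and divisors given by distinct subsets of equal size are disjoint. Grouping them by size, we write the boundary of $\Bcal$ globally as a normal crossings sum $\Delta_1+\dots+\Delta_{3g-3+n}$ of smooth divisors.

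Let $\ell$ kill the critical groups of all stable graphs of type $(g,n)$. The constructions of \S\ref{sect:twisted} commute with \'etale base change, so they apply to $\Bcal$. They give $\sta B$, $\sta C$ and $\Ncal$. By Proposition \ref{pro:weil}, $\Ncal$ is a smooth separated group scheme of finite type.

A transversal trait lifts to $\Bcal$ by properness. On it all the $z_i$ have valuation one. So the lift meets only the boundary divisor of the ray $(1,\dots,1)$, and does so with multiplicity one. If $h\ge1$, the pullback of $\sta B$ is therefore the $\ell$th root stack of $\Spec R$, and Proposition \ref{pro:trait} shows that $\Ncal$ pulls back to $N$. If $h=0$, it pulls back to the abelian scheme $N$. The last assertion is Proposition \ref{pro:marked}.
\end{proof}

\subsection{Comparison with the approach of Chiodo}\label{sect:comparison}
For a stable curve $C$ over an algebraically closed field, let $J_C$ be the special fibre of the N\'eron model of a regular smoothing. It is an extension of the critical group by $\Pic^{\zer}C$. The introduction of \cite{Ch} asks for a group over a compactification of $\Mcal_g$ with fibre $J_C$ at \emph{every} point. In Theorem C this is obtained at the points reached by transversal traits. It cannot be obtained everywhere. For $\Mbar_g$ itself this is shown in \cite{HMOP}; the following argument applies to every proper cover.

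\begin{pro}\label{pro:nogo}
Work over an algebraically closed field, with $g\ge2$. Let $B\to\Mbar_g$ be a proper surjective morphism of algebraic stacks. There is no flat, separated, commutative group algebraic space $G\to B$ of finite type such that $G_b\cong J_{C_b}$, as algebraic groups, at all closed points $b$.
\end{pro}
\begin{proof}
The stable curves with two smooth components meeting at three points lie in the closure of the locus of irreducible curves with two nodes. By properness and surjectivity, there is a smooth curve $T\to B$ with one point of the first kind and general point of the second kind. Both kinds have toric rank two. Their critical groups are $\ZZ/3$ and $0$ respectively.

Multiplication by $3$ on $G_T$ is flat and quasi-finite, because it is so on fibres. Its kernel is thus flat, quasi-finite and separated over $T$, so its rank cannot increase under specialisation. But this rank is $3^{2g-2}$ at the general point and $3^{2g-1}$ at the special point.
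\end{proof}

Let $\ell$ be as in the main theorem of \cite{Ch}. The set $\Pical_g^{\zer,\ell}$ has fibres $J_C$, and it is dense in the smooth separated group $\Pic^{\zer}$ over $\Mbar_g^{\,\ell}$. If it were locally closed, it would be open, contradicting Proposition \ref{pro:nogo}. Concretely, on two components meeting at three nodes, the line bundles with characters $(\frac13,\frac13,\frac13)$ belong to $\Pical_g^{\zer,\ell}$. Smoothing one node leaves two loops with non-trivial characters, and such bundles are discarded. On $\Bcal_{g,0}$ the transversal smoothings of these two kinds of curves land on different boundary divisors, away from their intersection, and the difficulty disappears.

\end{document}
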